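\documentclass{elsarticle}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathbf{D}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DTM}{\mathbf{DTM}}
\newcommand{\MTM}{\mathbf{MTM}}
\newcommand{\DATM}{\mathbf{DATM}}
\newcommand{\MATM}{\mathbf{MATM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\IHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}

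\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\begin{frontmatter}
\title{Mixed Artin-Tate motives over arithmetic curves\\ and their cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a separated scheme of finite type over $\Z$ of dimension at most one, and let $\La$ be a regular Noetherian ring. We show that \'etale Artin-Tate motives over $S$ with coefficients in $\La$ carry a perverse motivic $t$-structure and form the bounded derived category of its heart. The cohomological dimension of the heart is determined for all $S$ and $\La$. Over the ring of integers of a number field it is one for $\La=\Q$, where the known bound was two, and it is three or infinite for $\La=\Z$. With coefficients in $\overline{\Q}$, mixed Artin-Tate motives over such a ring are the representations of an explicit quiver without relations. Over every base of higher dimension, stability under the six operations fails.
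\end{abstract}
\end{frontmatter}

Artin-Tate motives are among the few classes of motives for which the motivic $t$-structure is known to exist. Over number fields and finite fields it was constructed by Levine and Wildeshaus \cite{Levine, Wildeshaus}. Scholbach \cite{Scholbach} glued these $t$-structures to a perverse one over an open subscheme of $\Spec\mathcal O_F$, for a number field $F$. He showed that the heart has cohomological dimension at most two, that its derived category gives back the triangulated category, and that it has enough points and a weight filtration. All these results concern rational coefficients.

With integral coefficients, Voevodsky's Nisnevich motives have no reasonable $t$-structure in general \cite[4.3.8]{Voevodsky}, but \'etale motives are expected to have one \cite{CD}. In this paper we extend Scholbach's theorem to \'etale motives with any regular ring of coefficients, over any arithmetic base of dimension at most one. We also replace the bound on the cohomological dimension by its exact value, which is new even in the original setting.

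By a \emph{curve} we mean a separated scheme $S$ of finite type over $\Z$ with $\dim S\le 1$. Examples are spectra of orders in number fields, and curves over finite fields, which may be singular or proper. Throughout, $\La$ is a commutative regular Noetherian ring. Let $\DATM(S,\La)$ be the thick subcategory of \'etale motives generated by the $\phi_*\one(n)$, where $\phi$ is finite and $n\in\Z$. For regular $S$, the category $\DTM(S,\La)$ of Tate motives is generated by the $\one(n)$ and $i_*\one(n)$, where $i$ is a closed point. Put $\delta(\emptyset)=-\infty$ and, for $S\neq\emptyset$,
$$
\delta(S)=\begin{cases}
0&\text{if }\dim S=0,\\
1&\text{if $\dim S=1$ and $S$ is affine and geometrically unibranch,}\\
2&\text{otherwise.}
\end{cases}
$$
Set $c_0(S)=\delta(S)$. For a prime $\ell$ set $c_\ell(S)=\delta(S[1/\ell])+1$, except that $c_2(S)=\infty$ if $S(\RR)\ne\emptyset$. Our results are collected in the next theorem, whose proof serves as a guide to the paper.

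\begin{theo}\label{main}
Let $S$ be a curve.
\begin{enumerate}[(i)]
\item The categories $\DATM(-,\La)$ are stable under $\otimes$, $\IHom$ and Verdier duality, and under $f^*,f_*,f_!,f^!$ for quasi-finite maps $f$ of curves.
\item $\DATM(S,\La)$ has a bounded motivic $t$-structure. Its heart $\MATM(S,\La)$ is Noetherian. For quasi-finite $f$, the functors $f_*$ and $f_!$ are exact, while $f^*$ and $f^!$ have amplitude $[-1,0]$ and $[0,1]$.
\item There is an equivalence $\D^{\mathrm b}(\MATM(S,\La))\cong\DATM(S,\La)$.
\item An Artin-Tate motive vanishes if its restrictions to all closed points do.
\item The cohomological dimension of $\MATM(S,\La)$ is equal to
$$\sup_{\pp\in\Spec\La}\bigl(\hgt\pp+c_{\operatorname{char}(\La/\pp)}(S)\bigr).$$
In particular, for $S$ open in $\Spec\mathcal O_F$ and $\La=\Q$ it is one.
\item $\MATM(S,\La)$ has a strict functorial weight filtration if and only if every prime number is invertible in $\La$ or nilpotent on $S$.
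\end{enumerate}
For regular curves the same holds for Tate motives, with immersions in place of quasi-finite maps. For $\La\subset\Q$, statement (i) fails over every separated scheme of finite type over $\Z$ of dimension at least two.
\end{theo}

\begin{proof}
Statement (i) is Lemma \ref{stable}, and its failure in higher dimension is Proposition \ref{surface}.

The $t$-structure is first built over fields. The constructions of Levine and Wildeshaus rely on the absence of maps between different twists, which is lost integrally, since $\Z/\ell\cong\Z/\ell(\ell-1)$. Instead we determine the subobjects of a twisted Galois module in the heart of a $t$-structure on all motives (Proposition \ref{field}). Gluing and a computation with inertia groups then give (ii), see Theorems \ref{tstructure} and \ref{exact}.

Statement (iii) is Theorem \ref{derived}. Over a field, higher extension classes are effaced inside coinduced modules, and the case of a curve is reduced to that of its points. Statement (iv) is Proposition \ref{points}.

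The formula (v) is Theorem \ref{cd}. Every mixed motive is built from pieces that are both subobjects and quotients of direct images from regular schemes $V$ finite over $S$. Maps between two such direct images are given by the Borel-Moore homology of $V\times_SV'$. If $S$ is open in $\Spec\mathcal O_F$ and $\La=\Q$, the only possible contribution to $\Ext^2$ is $\mathrm{CH}_0(V\times_SV')_\Q$, with $V$ and $V'$ flat over $S$. This group vanishes because class groups are finite. The same computation yields (vi), see Theorem \ref{weights}, and leads to the quiver of Corollary \ref{quiver}.
\end{proof}

In \cite[Theorem 0.1, Proposition 4.4]{Scholbach} the cohomological dimension is stated to be one for Tate motives and two for Artin-Tate motives. The proof given there establishes upper bounds, and (v) shows that the second one is not attained.

Integral $t$-structures on \'etale Artin motives and $1$-motives are due to Ruimy \cite{Ruimy1,Ruimy2,Ruimy3}, and on Nori motives in characteristic zero to Ruimy and Tubach \cite{RT}. We follow these papers in testing statements rationally and modulo primes. Positselski \cite{Positselski} studies Nisnevich Artin-Tate motives over fields with finite coefficients, in terms of exact categories. Our gluing follows \cite{BBD,Scholbach} and is an instance of Vaish's punctual gluing \cite{Vaish}. The plan of effacing classes first at the generic point comes from Beilinson \cite{Beilinson}.

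We do not settle the existence of a $t$-structure by itself over bases of higher dimension. Its existence on all open subschemes would imply Beilinson-Soul\'e vanishing in negative degrees for their function fields, which is open in general.

\section{\'Etale motives}

We write $\DM(X,R)$ for the stable $\infty$-category of \'etale motives ($h$-motives) over $X$ with coefficients in a commutative ring $R$. Tensor products of complexes and motives are derived. A tensor product with an abelian group is taken over $\Z$ unless otherwise indicated. A complex is \emph{in degrees $\le c$} if its cohomology is. We use the following results of Cisinski and D\'eglise \cite[Sections 5.2--5.6, 6.2, 6.3, A.3]{CD}.

\emph{Six operations.} The categories $\DM(X,R)$ have the six operations. They satisfy base change, localization, and relative and absolute purity, and they are invariant under finite universal homeomorphisms. In particular we may pass to reduced schemes. The \emph{constructible} motives form the thick subcategory generated by twists of motives of smooth schemes. They include $\phi_*\one(n)$ for $\phi$ finite. We put $\RG(X,M)=\RHom(\one,M)$. For a curve $\pi:S\to\Spec\Z$, let $\omega_S=\pi^!\one(1)[2]$ and $D=\IHom(-,\omega_S)$. By purity, $\omega_S\cong\one(d)[2d]$ if $S$ is regular of pure dimension $d$.

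\emph{Coefficients.} $\DM(X,R)$ is the category of $R$-modules in $\DM(X,\Z)$. For $M$ constructible and $M'$ arbitrary,
$$\RHom(M,M')\otimes\Q=\RHom(M,M'\otimes\Q).$$
The category $\DM(X,\Q)$ is that of Beilinson motives \cite{CDbook}, which is the one used in \cite{Scholbach}. Its constructible objects are compact, and $\HH^m(X,\Q(q))=K_{2q-m}(X)^{(q)}_\Q$ for regular $X$.

\emph{Rigidity.} There is a monoidal, colimit-preserving functor $\D(X_\et,R)\to\DM(X,R)$. It commutes with pullbacks, with $f_!$ for \'etale $f$, and with restriction of scalars. We denote a sheaf and its image by the same letter. If $R$ is killed by an integer $r$ invertible on $X$, this functor is an equivalence and $\one(1)=R\otimes_{\Z/r}\mu_r$. If $X$ has characteristic $p$, then $p$ is invertible in $\DM(X,R)$. Hence $\DM(X,\F_\ell)=\D(X[1/\ell]_\et,\F_\ell)$ for any $X$, and constructible motives give bounded constructible complexes.

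We pass from $\Q$ and $\F_\ell$ to $\Z$ by means of the following observation.

\begin{lemm}\label{test}
Let $C$ be a complex of abelian groups. If $\HH^k(C\otimes\Q)=0$, then $\HH^k(C)$ is torsion. If $\HH^{k-1}(C\otimes\F_\ell)=0$, then $\HH^k(C)$ has no $\ell$-torsion. In particular, quasi-isomorphisms are detected by $-\otimes\Q$ together with all $-\otimes\F_\ell$.
\end{lemm}

\begin{proof}
Use the flatness of $\Q$ and the triangle $C\xrightarrow{\ell}C\to C\otimes\F_\ell$.
\end{proof}

\begin{lemm}\label{coeff}
Let $X$ be a curve or the spectrum of a field.
\begin{enumerate}[(i)]
\item For constructible $M,M'\in\DM(X,\Z)$ and finitely generated $\La$-modules $N,N'$ there is a $\La$-linear isomorphism
$$\RHom_{\DM(X,\La)}(M\otimes N,M'\otimes N')\cong\RHom(M,M')\otimes\RHom_\La(N,N').$$
\item (Continuity.) For constructible $M,M'\in\DM(X,\La)$ and a generic point $\eta$ of $X$, we have $\RHom(\eta^*M,\eta^*M')=\varinjlim_{U\ni\eta}\RHom(M|_U,M'|_U)$.
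\end{enumerate}
\end{lemm}

\begin{proof}
(i): As $\La$ is regular, $N$ is perfect. So $Y=\RHom_\La(N,N')$ is bounded, and the left hand side is $\RHom(M,M'\otimes Y)$. Apply Lemma \ref{test} to the map $\RHom(M,M')\otimes Y\to\RHom(M,M'\otimes Y)$. Rationally it is invertible by compactness. Modulo $\ell$ it is invertible because $Y\otimes\F_\ell$ is a bounded complex of vector spaces, and $\Ext$-groups out of a constructible sheaf commute with direct sums.

(ii): It suffices to treat generators, so by (i) we may take $\La=\Z$. Lemma \ref{test} reduces the claim to continuity for Beilinson motives \cite[14.3.1]{CDbook} and for constructible \'etale sheaves.
\end{proof}

Here is the arithmetic input. Part (i) combines the theorems of Quillen, Borel and Harder \cite{Quillen,Borel,Harder} with the finiteness of class groups, see \cite[Chapter VI]{Weibel}. For part (ii) see \cite[II.2, II.3]{Milne} and \cite[8.3.17, 8.3.18]{NSW}.

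\begin{lemm}\label{input}
Let $X$ be a regular connected curve or the spectrum of a global field.
\begin{enumerate}[(i)]
\item We have $\HH^0(X,\Q(0))=\Q$. The group $\HH^2(X,\Q(1))=\Pic(X)_\Q$ is nonzero exactly if $X$ is not affine. All other $\HH^m(X,\Q(q))$ vanish, except possibly when $m=1$, $q\geq1$ and $X$ is not the spectrum of a finite field.
\item Let $\ell$ be invertible on $X$. If $X$ is the spectrum of a finite field, its $\ell$-cohomological dimension is one and $\HH^1(X,\F_\ell)\ne0$. If $X$ is affine of dimension one, and $\ell\neq2$ or $X(\RR)=\emptyset$, then locally constant constructible $\F_\ell$-sheaves have no cohomology in degrees $>2$. If $X$ is not affine, then $\HH^3(X,\mu_\ell)\neq0$.
\end{enumerate}
\end{lemm}

\section{Triangulated Artin-Tate motives}

\begin{defi}
$\DATM(X,\La)$ is the thick subcategory of $\DM(X,\La)$ generated by the $\phi_*\one(n)$, with $\phi$ finite and $n\in\Z$. If $X$ is a regular curve or the spectrum of a field, $\DTM(X,\La)$ is the thick subcategory generated by the $\one(n)$ and $i_{x*}\one(n)$, where $i_x$ runs through the closed points.
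\end{defi}

As in \cite{Scholbach}, $T(X)$ stands for either of these categories. \emph{In the Tate case all curves are understood to be regular, and quasi-finite maps are understood to be immersions.}

\begin{lemm}\label{stable}
For curves, the categories $T(-)$ are stable under $\otimes$, $\IHom$, $D$ and restriction to points, and under $f^*,f_*,f_!,f^!$ for quasi-finite $f$. Moreover $D^2=\mathrm{id}$ on $T(S)$.
\end{lemm}

\begin{proof}
Pullbacks and tensor products are handled by base change and the projection formula. A quasi-finite map $g:V\to S$ factors as an open immersion into a finite $S$-scheme $\overline V$. By localization, $g_!\one$ is the fiber of a map between the direct images of $\one_{\overline V}$ and $\one_{\overline V\setminus V}$. This gives stability under $f_!$.

For any curve with normalization $\nu$, the cone of $\one\to\nu_*\one$ is an Artin-Tate motive supported at finitely many closed points. Hence $T(S)$ is generated by motives $\phi_*\one(n)$ where the source of $\phi$ is regular of pure dimension $d\le1$. For these, $D\phi_*\one(n)=\phi_*\one(d-n)[2d]$, and the biduality map is invertible. The remaining claims follow from $f_*=Df_!D$, $f^!=Df^*D$ and $\IHom(M,M')=D(M\otimes DM')$.
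\end{proof}

Let $X$ be a regular curve or the spectrum of a field. A \emph{local system} on $X$ is a sheaf $E$ which, on each connected component, is given by a finitely generated $\La[\Gamma]$-module, where $\Gamma$ is the group of a finite \'etale Galois cover $X'$. We do not assume that $E$ is projective over $\La$.

\begin{lemm}\label{local}
Let $X$ be connected, and let $E,E'$ be local systems on $X$.
\begin{enumerate}[(i)]
\item $E$ is a dualizable Artin-Tate motive, and a Tate motive if it is constant. If $\dim X=1$, then $i_x^!E\cong i_x^*E(-1)[-2]$ for closed points $x$.
\item There is a natural spectral sequence
$$\HH^a(X,\Ext^b_\La(E,E')(q))\Rightarrow\Hom(E,E'(q)[a+b]).$$
\item We have $\HH^a(X,E(q))\otimes\Q=(\HH^a(X',\Q(q))\otimes E)^\Gamma$ and
$$\RG(X,E(q))\otimes\F_\ell=\RG_\et(X[1/\ell],E\otimes\mu_\ell^{\otimes q}).$$
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\La$ is regular, the permutation modules generate the bounded derived category of finitely generated $\La[\Gamma]$-modules as a thick subcategory \cite[Theorem 1.4]{BG}. So $E$ lies in the thick subcategory generated by the $f_*\one$ with $f$ finite \'etale, both as a sheaf and as a motive. A constant $E$ lies in the one generated by $\one$. Now (i) follows from absolute purity. Statement (ii) holds because a monoidal functor preserves duals. Rationally $E$ is the summand of $\Gamma$-invariants in its direct image from $X'$, which gives the first formula in (iii). The second is rigidity.
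\end{proof}

The restriction to curves in Lemma \ref{stable} cannot be relaxed.

\begin{prop}\label{surface}
Let $S$ be separated of finite type over $\Z$ with $\dim S\geq2$, and let $\La\subset\Q$. There is a closed point $y$ such that $j_*$ does not preserve Artin-Tate motives, where $j:S\setminus\{y\}\to S$.
\end{prop}

\begin{proof}
Choose an integral closed subscheme $Y\subset S$ of dimension two and a regular closed point $y\in Y$. Let $u,v$ be regular parameters at $y$, defined on an affine neighborhood $Y_0\subset Y$. Let $\F_q$ be the residue field, and take $m\in\{3,4\}$ prime to $q$. By Zariski's main theorem, the cover $t^m=u^m+v^m$ of $Y_0$ extends to a finite map $\phi:X\to Y\subset S$. There is just one point of $X$ over $y$, and we blow it up. The exceptional divisor is the smooth Fermat curve $\pi:C\to\Spec\F_q$ of degree $m$. It is a Cartier divisor, so the blow-up is regular near $C$. Proper base change and absolute purity give a triangle
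$$\pi_*\one\to i_y^*j_*j^*\phi_*\one\to\pi_*\one(-1)[-1].$$
Apply the $\ell$-adic realization \cite[Section 7.2]{CD}, for $\ell\nmid q$. The first cohomology of the middle term contains $\HH^1(C_{\overline{\F}_q},\Q_\ell)\neq0$, on which Frobenius has eigenvalues of absolute value $q^{1/2}$. For an Artin-Tate motive over $\F_q$, all such absolute values lie in $q^\Z$. Since $i_y^*$ preserves Artin-Tate motives, $j_*j^*\phi_*\one$ is not one.
\end{proof}

\section{The motivic $t$-structure}

Let $K$ be a finite or global field with absolute Galois group $G$. When working over $K$ we invert its characteristic exponent in $\La$, which does not change $\DM(K,\La)$. A \emph{module} is a discrete $\La[G]$-module. The finitely generated modules are the local systems. If a module $E$ is killed by an integer $r$ invertible in $K$, rigidity gives
\begin{equation}\label{twist}
E(n)\cong E\otimes_{\Z/r}\mu_r^{\otimes n},
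\end{equation}
so $E(n)$ is again a module.

\begin{prop}\label{field}
$T(K)$ has a bounded $t$-structure with Noetherian heart $T^0(K)$. The heart consists of the iterated extensions of the motives $E(n)$, where $n\in\Z$ and $E$ is a finitely generated module, constant in the Tate case. The subobjects of $E(n)$ are the $E'(n)$ for submodules $E'\subset E$. For all finitely generated modules $E,E'$ we have
\begin{equation}\label{ff}
\Ext^k_G(E,E')=\Hom(E,E'[k]).
\end{equation}
\end{prop}

\begin{proof}
To prove \eqref{ff} we may assume, as in Lemma \ref{local}, that $E=\La[G/H]$ with $H$ open. After extending $K$ we may assume $E=\La$. The map $\RG(G,E')\to\RG(K,E')$ is invertible rationally and modulo every $\ell$, by Lemmas \ref{local}(iii) and \ref{input}(i). So it is invertible.

Consider the $t$-structure on $\DM(K,\La)$ whose non-positive part is generated under colimits and extensions by the objects $P(m)$, with $P=\La[G/H]$ and $m\in\Z$ (see \cite[Section 2.1.3]{Ayoub}, \cite[1.4.4.11]{Lurie}). An object $M$ is non-negative if and only if $\Hom(P(m),M[k])=0$ for all $P$, all $m$ and all $k<0$. Let $\mathcal H$ be the heart. It is stable under twists, and every nonzero object of $\mathcal H$ receives a nonzero map from some $P(m)$.

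Let $E$ be a finitely generated module. It is non-positive, since it has a resolution by sums of permutation modules. Let $K'/K$ be finite separable and $C=\RG(K',E(q))$. By Lemmas \ref{local} and \ref{input}, $C\otimes\Q$ is in degrees $\geq0$ and $C\otimes\F_\ell$ is in degrees $\geq-1$. By Lemma \ref{test}, $C$ is in degrees $\ge0$. Thus $E\in\mathcal H$, and we obtain an exact, fully faithful functor from finitely generated modules to $\mathcal H$.

We claim that the image in $\mathcal H$ of any map $u:P(m)\to E$ is a submodule of $E$. For $m=0$ this follows from \eqref{ff}. For $m\ne0$ the group $\Hom(P(m),E)$ is torsion, by the same two lemmas. So $u$ factors over the quotient $(P/rP)(m)$, for some $r$ invertible in $K$. This quotient is a module by \eqref{twist}, and \eqref{ff} applies again.

Now let $M\subset E$ be any subobject in $\mathcal H$. Choose a submodule $E'\subset E$ that is maximal among those contained in $M$. If $M/E'\neq0$, there is a nonzero map $P(m)\to M/E'\subset E/E'$. Its image is a submodule, contradicting maximality. Hence $M=E'$.

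It follows, in both the Artin-Tate and the Tate case, that the iterated extensions of the $E(n)$ form a Serre subcategory of $\mathcal H$ consisting of Noetherian objects. The bounded objects with cohomology in it form a thick subcategory stable under truncation. This subcategory contains the generators of $T(K)$, and it lies in $T(K)$ by Lemma \ref{local}(i).
\end{proof}

By the description of the heart, pullback and pushforward along finite field extensions are exact for Artin-Tate motives. The inclusion of Tate motives is exact as well.

Let now $S$ be a curve, which we take to be reduced. Write $\eta$ for the finite disjoint union of its non-closed points. An open subscheme $U\subset S$ is called \emph{small} if it is affine, regular and of pure dimension one, and $S\setminus U$ is finite. (If $\dim S=0$, the empty set is small.) The limit of the small open subschemes is $\eta$.

\begin{defi}\label{deft}
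A motive $M\in T(S)$ lies in $T^{\le0}(S)$ if $\eta^*M[-1]\in T^{\le0}(\eta)$ and $i_x^*M\in T^{\le0}(x)$ for all closed points $x$. It lies in $T^{\ge0}(S)$ if $\eta^*M[-1]\in T^{\ge0}(\eta)$ and $i_x^!M\in T^{\ge0}(x)$ for all closed points $x$.

For $U$ small, $\tilde T^{[a,b]}(U)$ is the closure under extensions of the motives $E(n)[1-k]$. Here $a\le k\le b$, and $E$ is a local system, constant in the Tate case. We put $\tilde T^0=\tilde T^{[0,0]}$.
\end{defi}

For a closed point $x\in U$, Lemma \ref{local}(i) gives
\begin{equation}\label{lisse}
i_x^*\tilde T^{[a,b]}(U)\subset T^{[a-1,b-1]}(x),\qquad i_x^!\tilde T^{[a,b]}(U)\subset T^{[a+1,b+1]}(x).
\end{equation}
Every motive $E(n)$ over $\eta$ comes from a local system on some small $U$. By continuity, extension classes, morphisms and equalities between morphisms extend after shrinking $U$. Hence every object of $T^{[a,b]}(\eta)[1]$ extends to some $\tilde T^{[a,b]}(U)$. Likewise, if $M\in T(S)$ and $\eta^*M[-1]\in T^{[a,b]}(\eta)$, then $M|_U\in\tilde T^{[a,b]}(U)$ for all sufficiently small $U$. We refer to these facts as \emph{spreading out}.

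\begin{theo}\label{tstructure}
Definition \ref{deft} gives a bounded $t$-structure on $T(S)$, called the \emph{motivic $t$-structure}.
\end{theo}

\begin{proof}
Write $j:U\to S$ for a small open subscheme and $i$ for its complement. Let $u:M\to M'$ be a map with $M\in T^{\le0}(S)$ and $M'\in T^{\geq1}(S)$. Then $\eta^*u=0$, so $j^*u=0$ for suitable $U$. By localization, $u$ comes from $\Hom(i^*M,i^!M')$, which is zero.

Given $M\in T(S)$, spread out the truncation triangle of $\eta^*M[-1]$. This gives a triangle $A_U\to j^*M\to B_U$ with $A_U\in\tilde T^{[a,0]}(U)$ and $B_U\in\tilde T^{[1,b]}(U)$. As in \cite[1.4.10]{BBD}, let $Y$ be the fiber of $M\to j_*B_U$, let $A$ be the fiber of $Y\to i_*\tau_{\geq1}i^*Y$, and let $B$ be the cone of $A\to M$. Then
$$j^*A=A_U,\quad i^*A=\tau_{\le0}i^*Y,\quad j^*B=B_U,\quad i^!B=\tau_{\ge1}i^*Y.$$
By Lemma \ref{stable} and \eqref{lisse}, $A\in T^{\le0}(S)$ and $B\in T^{\geq1}(S)$. Boundedness follows from spreading out and \eqref{lisse}.
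\end{proof}

\begin{rema}
For $S$ open in $\Spec\mathcal O_F$ and $\La=\Q$, spreading out shows that our $T^{\le0}$ and $T^{\geq0}$ are contained in those of \cite[Theorem 3.8]{Scholbach}. So the two $t$-structures agree. For $\La=\F_\ell$, the Artin-Tate heart is the category of perverse sheaves on $S[1/\ell]$.
\end{rema}

\section{Mixed Artin-Tate motives}

The heart $T^0(S)$ is denoted $\MATM(S,\La)$ or $\MTM(S,\La)$, and the cohomology functors are denoted $\pH^k$. A functor has \emph{amplitude} $[a,b]$ if it maps the heart into $T^{[a,b]}$. All exactness properties derive from the next lemma.

\begin{lemm}\label{cone}
Let $M\in T(S)$ with $\eta^*M[-1]\in T^0(\eta)$. For every closed point $x$, the cone of $i_x^!M\to i_x^*M$ lies in $T^{[-1,0]}(x)$.
\end{lemm}

\begin{proof}
It suffices to treat Artin-Tate motives. The cone is $i_x^*j_*j^*M$, for any small $j:U\to S$ with $x\notin U$. By spreading out, we have to show that $h^k(E):=\pH^ki_x^*j_*E$ vanishes for $k\ne0,1$ and every local system $E$ on $U$. Factoring $j$ over the normalization and using base change, we may assume that $S$ is regular and connected of dimension one.

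Suppose $E$ is killed by a power of a prime $\ell$. If $\ell$ is the residue characteristic of $x$, then $i_x^*j_*E=0$. Otherwise rigidity gives $h^k(E)=\HH^k(I_x,E)$, and the inertia group $I_x$ has $\ell$-cohomological dimension one. This settles the case where $E$ is a torsion group. So we may assume that $E$ is torsion-free over $\Z$.

If $E$ is constant, it extends to $S$, and the claim follows from purity and the triangle $i_x^*E\to i_x^*j_*E\to i_x^!E[1]$. In general, let $f:U'\to U$ be a finite \'etale cover of degree $r$ such that $f^*E$ is constant. The constant case, applied to the normalization of $S$ in $U'$, proves the claim for $f_*f^*E$. Multiplication by $r$ on $E$ factors over $f_*f^*E$, so $r$ kills $h^k(E)$ for $k\neq0,1$. The sequence $0\to E\xrightarrow{r}E\to E/rE\to0$ then embeds $h^k(E)$ into $h^k(E/rE)=0$.
\end{proof}

\begin{theo}\label{exact}
Let $f:S'\to S$ be a quasi-finite map of curves.
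\begin{enumerate}[(i)]
\item The functors $f_*$, $f_!$ and $\eta^*[-1]$ are exact.
\item The functor $f^*$ has amplitude $[-1,0]$, and $f^!$ has amplitude $[0,1]$. In particular, $f^*=f^!$ is exact if $f$ is \'etale.
\item The category $T^0(S)$ is Noetherian. If $\La$ is a field, it is stable under $D$.
\end{enumerate}
\end{theo}

\begin{proof}
(i): For $\eta^*[-1]$ this is the definition. For finite $f$ it follows from base change and the case of fields. By Zariski's main theorem it remains to treat an open immersion $f$. Let $M\in T^0(S')$. The conditions of Definition \ref{deft} for $f_*M$ and $f_!M$ are clear except at closed points $x\notin S'$. There $i_x^!f_*M=0=i_x^*f_!M$. So Lemma \ref{cone} gives $i_x^*f_*M\in T^{[-1,0]}$ and $i_x^!f_!M\in T^{[0,1]}$.

(ii): Let $M\in T^0(S)$. Since $i_x^*M\in T^{\le0}$ and $i_x^!M\in T^{\geq0}$, Lemma \ref{cone} gives $i_x^*M\in T^{[-1,0]}$ and $i_x^!M\in T^{[0,1]}$. Hence $i_y^*f^*M\in T^{[-1,0]}$ and $i_y^!f^!M\in T^{[0,1]}$ for closed points $y\in S'$. Near a non-closed point, $f$ is composed of a universal homeomorphism and an \'etale map, so $f^!=f^*$ there. Thus Lemma \ref{cone} applies to $f^*M$ and $f^!M$. It gives the two missing bounds $i_y^!f^*M\in T^{\geq-1}$ and $i_y^*f^!M\in T^{\le1}$.

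(iii): An ascending chain of subobjects of $M$ becomes stationary over $\eta$. After dividing by one of its terms, we may assume that all terms have finite support. Choose $U$ with $M|_U\in\tilde T^0(U)$, and let $i$ be its complement. By \eqref{lisse}, all terms lie in the Noetherian object $i_*\pH^0i^!M$.

If $\La$ is a field, $D$ sends $E(n)$ to $E^\vee(-n)$ over a closed point, and $E(n)[1]$ to $E^\vee(1-n)[1]$ over $U$. It also exchanges $i_x^*$ and $i_x^!$, so it preserves the heart.
\end{proof}

For a small $j:U\to S$ and $M\in T^0(U)$, let $j_{!*}M$ be the image of $j_!M\to j_*M$. Since $j_!$ and $j_*$ are exact, $j_{!*}$ preserves monomorphisms and epimorphisms. By \cite[1.4.24]{BBD}, $j_{!*}M$ is the unique extension of $M$ whose $i^*$ lies in $T^{\le-1}$ and whose $i^!$ lies in $T^{\geq1}$.

\begin{defi}
A \emph{basic} motive is one of the form $i_{x*}E(n)$ or $j_{!*}(E(n)[1])$. Here $E$ is a local system, constant in the Tate case, on a closed point $x$ or on one component of a small $U$. A \emph{standard} motive is an Artin-Tate motive of the form $f_*N(n)[d]$, where $f:V\to S$ is finite, $V$ is regular of pure dimension $d$, and $N$ is a finitely generated $\La$-module, viewed as a constant sheaf.
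\end{defi}

Standard motives lie in the heart, by purity and Theorem \ref{exact}(i).

\begin{lemm}\label{devissage}
Every object of $T^0(S)$ is an iterated extension of basic motives. Every basic motive is both a subobject and a quotient of a standard motive. If $\Q\subset\La$, it is a direct summand of one.
\end{lemm}

\begin{proof}
Let $M\in T^0(S)$, and choose $U$ such that $j^*M$ is an iterated extension of $s$ motives $E(n)[1]$, each supported on one component. If $s=0$, Proposition \ref{field} applies. Otherwise let $E(n)[1]\subset j^*M$ be the first of them, and let $M'$ be the image of $j_!E(n)[1]\to M$. Then $M'$ surjects onto $j_{!*}(E(n)[1])$, with kernel supported outside $U$. Induction applies to $M/M'$.

Let $g$ be a finite \'etale cover, of a component of $U$ or of a closed point, such that $g^*E=N$ is constant. The unit $E\to g_*N$ is injective, the trace $g_*N\to E$ is surjective, and their composite is $\deg g$. For a closed point, apply $i_{x*}$. For $U$, let $f:V\to S$ be the normalization of $S$ in the cover. By purity and base change, $f_*N(n)[1]$ has its $i^*$ in degree $-1$ and its $i^!$ in degree $1$. So it equals $j_{!*}(g_*N(n)[1])$, and we conclude by applying $j_{!*}$.
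\end{proof}

\begin{theo}\label{derived}
Let $X$ be a curve or the spectrum of a global field. The inclusion of the heart extends to an equivalence $\D^{\mathrm b}(T^0(X))\to T(X)$.
\end{theo}

\begin{proof}
The functor exists because $T(X)$ is a stable $\infty$-category \cite[Section 7.4]{BCKW}. Call $B\in T^0$ \emph{$k$-effaceable} if every map $\xi:A\to B[k]$ with $A\in T^0$ is killed by some epimorphism $A'\to A$. By the criterion of \cite[3.1.16]{BBD} and its dual, the functor is an equivalence if and only if all objects are $k$-effaceable for all $k\geq1$. In that case every such $\xi$ is also killed by a monomorphism $B\to B'$.

We use induction on $k$. For $k=1$, take for $A'$ the extension defined by $\xi$. Let $k\ge2$. The $k$-effaceable objects are stable under extensions. If $\xi$ is killed by a monomorphism $B\to B'$, it factors over $(B'/B)[k-1]$, so by induction it is killed by an epimorphism. In particular, subobjects of $k$-effaceable objects are $k$-effaceable. We run this induction first for fields and then for curves.

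\emph{Step 1: Artin-Tate motives over a finite or global field $K$.} After twisting we may assume that $B=E$ is a module. Choose an injective $\La$-module $J\supset E$, and embed $E$ into the module $I$ of continuous maps $G\to J$. It is injective, both as a discrete module and over $\La$. Put
$$C=\varinjlim_{E'}\RHom(A,E'),$$
where $E'$ runs through the finitely generated submodules of $I$ containing $E$. It suffices to show that $C$ is in degrees $\le1$, for then $\xi$ is killed by some $E\to E'$. To show this we may assume $A=E_1(m)$ with $E_1$ a module.

We compute $C\otimes\Q$ by Lemma \ref{local}(ii). The terms with $a>1$ vanish rationally. For $b>0$ the modules $\Ext^b_\La(E_1,E')$ are finitely generated with colimit $\Ext^b_\La(E_1,I)=0$, so each is killed by a transition map. Hence $C\otimes\Q$ is in degrees $\le1$.

Next, $C\otimes\F_\ell=\varinjlim\RHom((A\otimes\F_\ell)[-1],E')$. The motive $(A\otimes\F_\ell)[-1]$ has cohomology in degrees $0$ and $1$. By \eqref{twist}, each of its cohomology objects is a module $E_2$ killed by $\ell$. By \eqref{ff},
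\begin{equation}\label{acyclic}
\varinjlim\Hom(E_2,E'[r])=\Ext_G^r(E_2,I)=0\qquad(r>0).
\end{equation}
So $C\otimes\F_\ell$ is in degrees $\le0$, and Lemma \ref{test} completes this step.

\emph{Step 2: Tate motives over $K$.} Now $E$ and $E_1$ are constant, and we need a smaller $I$. By the structure theory of injective modules, $J=J_0\oplus\bigoplus_\ell J_\ell$, where $J_0$ is a $\Q$-vector space and $J_\ell$ is $\ell$-power torsion. For $\ell\ne\operatorname{char}K$, let $K_\ell$ be the maximal pro-$\ell$ extension of $K(\mu_\ell)$. Let $I_\ell$ be the module of continuous maps $\Gal(K_\ell/K)\to J_\ell$. Then $I=J_0\oplus\bigoplus_\ell I_\ell$ contains $E$ and is injective over $\La$.

A finitely generated submodule of $I_\ell$ has a finite filtration whose quotients are killed by $\ell$ and fixed by the pro-$\ell$ group $\Gal(K_\ell/K(\mu_\ell))$. These quotients are sums of modules $N\otimes_{\F_\ell}\mu_\ell^{\otimes a}=N(a)$ with $N$ constant. Hence all the $E'$ are mixed Tate motives.

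By Shapiro's lemma, $\Ext^r_G(E_2,I)=\HH^r(K_\ell,\Hom_\La(E_2,J_\ell))$. The coefficients form an $\F_\ell$-vector space with trivial action. As $K_\ell^\times$ is $\ell$-divisible, this group vanishes for $r>0$ by the norm residue theorem \cite{VoevodskyBK}. So \eqref{acyclic} holds, and Step 1 goes through.

\emph{Step 3: curves.} Choose a small $j:U\to X$ with $j^*B\in\tilde T^0(U)$, and let $i$ be its complement. The kernel of $B\to j_*j^*B$ is supported outside $U$. So it suffices to treat the two cases $B=i_*B_0$ and $B=j_*B_U$, with $B_U\in\tilde T^0(U)$.

In the first case $\xi$ is a map $i^*A\to B_0[k]$, and $i^*A\in T^{[-1,0]}$. Its restriction to $(\pH^{-1}i^*A)[1]$ is a class of degree $k-1\geq1$. By the case of fields, this class is killed by a monomorphism $B_0\to B_1$. The image of $\xi$ then comes from $\Hom(\pH^0i^*A,B_1[k])$, so it is killed by a further monomorphism $B_1\to B_2$. Thus $i_*B_0\to i_*B_2$ kills $\xi$.

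In the second case $\xi$ is a map $j^*A\to B_U[k]$. Over $\eta$ it is killed by a monomorphism. Spreading out, we find a small $j':U'\to X$ with $U'\subset U$, and a map $u:B_U|_{U'}\to B'$ killing $\xi|_{U'}$, such that $B'$ and the cone of $u$ lie in $\tilde T^0(U')$. Thus $u$ is a monomorphism. The composite
$$B\to j'_*j'^*B\xrightarrow{j'_*u}j'_*B'$$
kills $\xi$. Its first map is a monomorphism because $\pH^0i_x^!B=0$ for all closed points $x$. Its second map is one because $j'_*$ is exact.
\end{proof}

\begin{prop}\label{points}
If $M\in T(S)$ and $i_x^*M=0$ for all closed points $x$, then $M=0$.
\end{prop}

\begin{proof}
Choose $U$ such that all $(\pH^kM)|_U$ lie in $\tilde T^0(U)$. By \eqref{lisse}, $i_x^*\pH^kM=(\pH^{k-1}i_x^*M)[1]=0$ for closed $x\in U$. For the same reason $i_x^*E=0$ for each local system $E$ occurring in $(\pH^kM)|_U$. By \eqref{ff}, this says that the stalk of $E$ is killed by a power of the residue characteristic of $x$. On a component of characteristic zero at least two residue characteristics occur, so $E=0$. On a component of characteristic $p$ the motive $E$ is zero, since $p$ acts invertibly on it. Thus $M|_U=0$, and localization gives $M=0$.
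\end{proof}

\section{Cohomological dimension}

The cohomological dimension of $T^0(S)$ is the supremum of the $k$ for which $\Ext^k$ is not identically zero. By Theorem \ref{derived}, $\Ext^k(A,B)=\Hom(A,B[k])$.

We first compute these groups for standard motives. The description by the homology of a fiber product is the familiar one from the theory of relative Chow motives \cite{CH}. For a curve $W$ put
$$\mathcal B(W,q)=\RG(W,\omega_W(q-1)[-2]),$$
with coefficients in $\Z$. This complex is covariant for finite maps and depends only on $W_{\mathrm{red}}$. It equals $\RG(W,\Z(q))$ if $W$ is regular of pure dimension one, and $\RG(W,\Z(q-1))[-2]$ if $\dim W=0$. For $U\subset W$ small with complement $Z$, there is a triangle
\begin{equation}\label{BMloc}
\mathcal B(Z,q)\to\mathcal B(W,q)\to\mathcal B(U,q).
\end{equation}
Consider two standard motives, given by $f:V\to S$ and $f':V'\to S$, and let $p':W=V\times_SV'\to V'$ be the projection. Adjunction and base change give $\RHom(f_*\one,f'_*\one)=\RG(W,p'^!\one)$, and $p'^!\one=\omega_W(-d')[-2d']$. By Lemma \ref{coeff}(i), therefore,
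\begin{equation}\label{std}
\begin{gathered}
\RHom\bigl(f_*N(n)[d],f'_*N'(n')[d']\bigr)=C\otimes\RHom_\La(N,N'),\\
\text{where}\quad C=\mathcal B(W,q)[2-d-d'],\quad q=n'-n+1-d'.
\end{gathered}
\end{equation}

\begin{lemm}\label{top}
Let $\ell$ be zero or a prime such that $0\le c_\ell(S)<\infty$, and put $\F_0=\Q$. For every complex $C$ as in \eqref{std}, $C\otimes\F_\ell$ is in degrees $\le c_\ell(S)$. For some such $C$ it has nonzero cohomology in degree $c_\ell(S)$. If $S$ is regular, this $C$ can be chosen to come from Tate motives.
\end{lemm}

\begin{proof}
Put $e=0$ if $\ell=0$. Otherwise put $e=1$ and replace $S$ by $S[1/\ell]$. Then $c_\ell(S)=\delta(S)+e$. Write $b^m(W)=\HH^m(\mathcal B(W,q)\otimes\F_\ell)$. By Lemma \ref{input}, $b^m(W)=0$ for $m>2+e$ if $\dim W=0$, and for $m>1+e$ if $W$ is regular, affine and of pure dimension one. (If $\ell=2$, no scheme over $S$ has a real point.) By \eqref{BMloc}, $b^m(W)=0$ for $m>2+e$ in all cases. So $C\otimes\F_\ell$ is in degrees $\le d+d'+e$. If $W$ is nonempty of dimension zero and $q=1$, this bound is attained.

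If $\delta(S)=0$, then $d=d'=0$, and we take for $V=V'$ a point of $S$. From now on let $\dim S=1$, and let $\tilde S$ be the normalization of the union of the one-dimensional components.

Suppose $\delta(S)=2$. Only the non-vanishing remains to be shown. Take $V=V'=\tilde S$ and $q=1$. The complement $Z'$ of the diagonal in $W$ is open and consists of finitely many closed points. Hence $W_{\mathrm{red}}=\tilde S\sqcup Z'$ and
$$b^{2+e}(W)=\HH^{2+e}(\tilde S,\F_\ell(1))\oplus\HH^e(Z',\F_\ell).$$
If $S$ is not affine, neither is $\tilde S$, by Chevalley's theorem, and the first summand is nonzero. If $S$ is not geometrically unibranch, $\tilde S\to S$ is not radicial. Then $Z'\neq\emptyset$ and the second summand is nonzero.

Suppose $\delta(S)=1$. The degree $1+e$ is attained for $V=\tilde S$ and $V'$ a closed point in its image. It remains to show that $b^{2+e}(W)=0$ if $d=d'=1$. The maps $f$ and $f'$ factor through finite flat maps to $\tilde S$. Since $\tilde S\to S$ is radicial, $W$ and $V\times_{\tilde S}V'$ have the same reduction. So $W$ is affine and has no isolated points. Its normalization $\tilde W$ is thus regular, affine and of pure dimension one. Take $Z\subset W$ as in \eqref{BMloc}, and let $\tilde Z\subset\tilde W$ be its reduced preimage. Both maps in
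$$b^{2+e}(\tilde Z)\to b^{2+e}(Z)\to b^{2+e}(W)$$
are surjective. For the second, use $b^{2+e}(U)=0$. The first is obtained by applying the right exact functor $\HH^e(Z,-(q-1))$ to the trace $g_*\F_\ell\to\F_\ell$ of the finite \'etale surjection $g:\tilde Z\to Z$, and this trace is a surjection of sheaves. But the composite factors over $b^{2+e}(\tilde W)=0$.

For regular $S$, the schemes $V,V'$ chosen for the lower bounds are closed points or unions of components. So they give Tate motives.
\end{proof}

\begin{theo}\label{cd}
The cohomological dimension of $T^0(S)$ is
$$c:=\sup_{\pp\in\Spec\La}\bigl(\hgt\pp+c_{\operatorname{char}(\La/\pp)}(S)\bigr).$$
\end{theo}

\begin{proof}
We may assume $S\ne\emptyset$. If a prime $p$ is nilpotent on $S$, inverting it in $\La$ changes neither side. So we may assume $c_{\operatorname{char}(\La/\pp)}(S)\geq0$ for all $\pp$.

\emph{Lower bound.} Let $\pp$ have height $h$ and residue field $\kappa$ of characteristic $\ell$. If $c_\ell(S)$ is finite, choose $C$ as in Lemma \ref{top}, take $N=N'=\La/\pp$ in \eqref{std}, and localize at $\pp$. The cohomology of $\RHom_{\La_\pp}(\kappa,\kappa)$ consists of $\kappa$-vector spaces in degrees $\le h$, and it is nonzero in degree $h$. Hence its tensor product with $C$ has nonzero cohomology in degree $h+c_\ell(S)$.

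If $c_\ell(S)=\infty$, then $\ell=2$, and there is a regular connected open subscheme $j:S'\subset S[1/2]\subset S$ with a real point. We have
$$\Ext^k\bigl(j_!\one[1],j_*(\La/\pp)[1]\bigr)=\HH^k(S',\F_2)\otimes_{\F_2}\La/\pp.$$
This is nonzero for all $k\ge0$, since the powers of the Kummer class of $-1$ are nonzero over $\RR$.

\emph{Upper bound.} It suffices to treat Artin-Tate motives, and we may assume $c<\infty$. Then $\dim\La$ is finite, and either $2\in\La^\times$ or $S(\RR)=\emptyset$.

We begin with a crude bound. Let $X$ be a closed point or a small open subscheme of $S$, and let $E,E'$ be local systems on $X$. By Lemmas \ref{local}(iii) and \ref{input}, $\RG(X,E(q))$ is in degrees $\le1$ rationally and in degrees $\le2$ modulo each $\ell$. So it is in degrees $\le3$. By Lemma \ref{local}(ii), $\RHom(E,E'(q))$ is in degrees $\le3+\dim\La$. Given $A,B\in T^0(S)$, choose $U$ with $j^*A,j^*B\in\tilde T^0(U)$. Theorem \ref{exact}(ii) and the triangle
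\begin{equation}\label{homloc}
\RHom(i^*A,i^!B)\to\RHom(A,B)\to\RHom(j^*A,j^*B)
\end{equation}
show that $\Ext^k(A,B)=0$ for $k>5+\dim\La$.

Next we show that $\Ext^k$ vanishes between standard motives for $k>c$. By regularity, $\Ext^a_\La(N,N')$ is supported at primes of height $\geq a$. So it has a finite filtration with quotients $\La/\pp$, where $\hgt\pp\geq a$. In view of \eqref{std}, we must show that $\HH^{k-a}(C\otimes\La/\pp)=0$ for such $\pp$. If $\La/\pp$ has characteristic $\ell>0$, then $k-a>c_\ell(S)$, and Lemma \ref{top} applies.

If $\La/\pp$ has characteristic zero, it is flat over $\Z$, and the group is $\HH^{k-a}(C)\otimes\La/\pp$. As $k-a>c_0(S)$, the group $\HH^{k-a}(C)$ is torsion. Its $\ell$-primary part does not contribute if $\ell$ is invertible in $\La/\pp$. Any other $\ell$ lies in a prime ideal strictly containing $\pp$, which has height $\geq a+1$. Then $k-a-1>c_\ell(S)$, so $\HH^{k-a}(C)$ has no $\ell$-torsion by Lemmas \ref{top} and \ref{test}.

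Finally we use descending induction, starting from the crude bound. Let $k>c$ and suppose that $\Ext^{k+1}$ vanishes identically. Let $A$ and $B$ be basic. By Lemma \ref{devissage} there are a monomorphism $A\to P$ and an epimorphism $P'\to B$, with $P$ and $P'$ standard. The maps
$$0=\Ext^k(P,P')\to\Ext^k(A,P')\to\Ext^k(A,B)$$
are surjective, because $\Ext^{k+1}=0$. So $\Ext^k$ vanishes on basic motives, and hence on all of $T^0(S)$.
\end{proof}

\begin{exam}
Let $S$ be a nonempty open subscheme of $\Spec\mathcal O_F$. For $\La=\Q$ the dimension is one. Consequently every $M\in\DATM(S,\Q)$ is isomorphic to $\bigoplus_k\pH^k(M)[-k]$. For $\La=\Z[1/2]$ the dimension is three. For $\La=\Z$ it is three if $F$ is totally imaginary, and infinite otherwise.

The value two does occur rationally for other orders. The order $\Z[\sqrt5]$ is not geometrically unibranch, since normalization enlarges its residue field at $2$ from $\F_2$ to $\F_4$. The dimension is then two for $\La=\Q$. For a smooth projective curve of dimension one over a finite field, it is two for $\La=\Q$ and four for $\La=\Z$.
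\end{exam}

\section{Weights}

Suppose $\Q\subset\La$. We give the standard motive $f_*N(n)[d]$ the weight $d-2n$, in accordance with \cite[Section 5]{Scholbach}. An object of $T^0(S)$ is \emph{pure of weight $w$} if it is an iterated extension of objects of $T^0(S)$ that are direct summands of standard motives of weight $w$. The absence of integral weights for \'etale motives is pointed out in the introduction of \cite{CD}. Part (ii) below records its precise form in our setting.

\begin{theo}\label{weights}
\begin{enumerate}[(i)]
\item Let $\Q\subset\La$. Every $M\in T^0(S)$ has a unique finite increasing filtration $W_\bullet M$ such that $W_wM/W_{w-1}M$ is pure of weight $w$. It is functorial, and all morphisms are strict.
\item Suppose that some prime $\ell$ is neither invertible in $\La$ nor nilpotent on $S$. Then $T^0(S)$ has no strict functorial filtration for which the motives $i_{x*}\one(n)$ are pure of weight $-2n$.
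\end{enumerate}
If there is no prime as in (ii), then $T(S)$ is unchanged on replacing $\La$ by $\La\otimes\Q$, so that (i) applies.
\end{theo}

\begin{proof}
(i): Let $P,P'$ be standard of weights $w,w'$, and use the notation of \eqref{std}. Suppose $\HH^k(C)\otimes\Q\ne0$, and put $m=k+2-d-d'$. Then $w-w'=2q-m+k$. By \eqref{BMloc} and Lemma \ref{input}(i), there are three possibilities:
\begin{itemize}
\item $(m,q)=(0,0)$ and $d=d'=1$, so that $k=0$ and $w=w'$;
\item $m=1$, $q\geq1$ and $d=d'=1$, so that $k=1$ and $w>w'$;
\item $(m,q)=(2,1)$, so that $w-w'=k=d+d'\geq0$.
\end{itemize}
Therefore $\RHom(P,P')=0$ if $w<w'$, and $\Hom(P,P')=0$ if $w\neq w'$. The same follows for pure objects.

By Lemma \ref{devissage}, $M$ has a finite filtration with pure quotients. Two consecutive quotients in the wrong order can be exchanged, since their extension splits. This produces $W_\bullet M$.

Consider the triangulated subcategories generated by the pure objects of weight $\le w$ and of weight $>w$. Together they generate $T(S)$, and there are no nonzero maps from the first to the second. So they form a semiorthogonal decomposition. The projection onto the first is a triangulated functor which sends $M\in T^0(S)$ to $W_wM\in T^0(S)$. Hence $W_w$ is unique, functorial and exact on $T^0(S)$. Exactness of all $W_w$ is equivalent to strictness.

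(ii): Choose a closed point $x$ of $S[1/\ell]$. By \eqref{twist}, the nonzero object $i_{x*}(\La/\ell\La)$ is a quotient of both $i_{x*}\one$ and $i_{x*}\one(\ell-1)$. Strictness would make it pure of two different weights.

The last assertion holds because a prime that is nilpotent on $S$ is invertible in $\DM(S,\La)$.
\end{proof}

When the cohomological dimension is one, mixed Artin-Tate motives can be described without reference to motives. Let $\La$ be an algebraically closed field of characteristic zero. Let $S$ be a regular connected affine curve of dimension one, with function field $F$. For a place $v$ of $F$, let $D_v\subset G_F$ be a decomposition group. Let $I_v$ be its inertia group if $v$ is finite. If $v$ is archimedean, let $\varepsilon_v$ be the sign character of $D_v$, which is trivial for complex $v$. We write $\langle E,E'\rangle_H=\dim\Hom_H(E,E')$.

Define a quiver $\mathcal Q_S$ as follows. Its vertices are the triples $(x,E,n)$, where $x$ is any point of $S$, $n\in\Z$, and $E$ is an isomorphism class of irreducible Artin representations over $\La$ of the absolute Galois group of $x$. For $x$ closed, there are $\langle E^{I_x},E'\rangle_{D_x}$ arrows $(\eta,E,n)\to(x,E',n)$, and the same number of arrows $(x,E',n)\to(\eta,E,n+1)$. The number of arrows $(\eta,E,n)\to(\eta,E',n+m)$ is
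\begin{gather*}
\sum_{v\notin S}\langle E,E'\rangle_{D_v}+\sum_{x\in S\text{ closed}}\langle E/E^{I_x},E'/E'^{I_x}\rangle_{D_x}-\langle E,E'\rangle_{G_F}\qquad(m=1),\\
\sum_{v\text{ archimedean}}\langle E,E'\otimes\varepsilon_v^{m-1}\rangle_{D_v}\qquad(m\geq2).
\end{gather*}
The places $v\notin S$ include the archimedean ones. There are no other arrows. Every arrow lowers the weight, which is $1-2n$ at $\eta$ and $-2n$ at closed points. So $\mathcal Q_S$ has no oriented cycles.

\begin{coro}\label{quiver}
As a $\La$-linear category, $\MATM(S,\La)$ is equivalent to the category of representations of $\mathcal Q_S$ of finite total dimension. Its bounded derived category is $\DATM(S,\La)$.
\end{coro}

\begin{proof}
A basic motive with irreducible $E$ is simple, since an intermediate extension has no nonzero subobject or quotient of finite support. By Lemma \ref{devissage}, the heart has finite length and its simple objects correspond to the vertices. Their endomorphism rings are $\La$, so all $\Hom$-spaces have finite dimension. Such a category consists of the finite-dimensional comodules over a coalgebra \cite{Takeuchi}, which may be chosen pointed because $\La$ is algebraically closed. This coalgebra is hereditary by Theorem \ref{cd}. A pointed hereditary coalgebra is the path coalgebra of its $\Ext^1$-quiver \cite{Chin}, and the finite-dimensional comodules over a path coalgebra are the finite-dimensional nilpotent representations. As $\mathcal Q_S$ has no oriented cycles, it remains to compute $\Ext^1$ between simple objects.

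Put $L(E)=j_{!*}(E[1])$. Let $f:V\to S$ be the normalization in a Galois extension with group $\Gamma$ that splits $E$ and $E'$. Then $L(E)$ is the summand of $\Gamma$-invariants in $f_*\one[1]\otimes_\La E$. Base change gives $i_x^*L(E)=E^{I_x}[1]$. From $DL(E)=L(E^\vee)(1)$ we get $i_x^!L(E)\cong E^{I_x}(-1)[-1]$. The heart over a closed point is semisimple, so this determines all arrows involving closed points.

For the remaining arrows, take a small $U$ over which $f$ is \'etale, and put $H=\Hom_\La(E,E')$. The triangle \eqref{homloc} and the vanishing of $\Ext^2$ give an exact sequence
\begin{multline*}
0\to\Ext^1(L(E),L(E')(m))\to\bigl(\HH^1(V_U,\Q(m))\otimes H\bigr)^\Gamma\\
\to\bigoplus_{x\in S\setminus U}\Hom(E^{I_x},E'^{I_x}(m-1))\to0.
\end{multline*}
The middle term vanishes for $m\le0$, and the last term vanishes for $m\neq1$.

For $m\geq2$, Borel's regulator identifies $\HH^1(V_U,\Q(m))\otimes\RR$, equivariantly for $\Gamma$, with the real functions on $V(\mathbb C)$ on which complex conjugation acts by $(-1)^{m-1}$. In positive characteristic both spaces vanish, by Harder's theorem. This gives the stated number.

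For $m=1$, Dirichlet's unit theorem identifies $\mathcal O(V_U)^\times\otimes\RR$ with the real functions of sum zero on the places outside $V_U$. So the middle term has dimension $\sum_{v\notin U}\langle E,E'\rangle_{D_v}-\langle E,E'\rangle_{G_F}$. The stated number follows on subtracting the dimension of the last term, because
$$\langle E,E'\rangle_{D_x}=\langle E^{I_x},E'^{I_x}\rangle_{D_x}+\langle E/E^{I_x},E'/E'^{I_x}\rangle_{D_x}.$$
The assertion on derived categories is Theorem \ref{derived}.
\end{proof}

\end{document}
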